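\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ss}{\mathcal S}

\begin{document}

\title[The equivariant Laudenbach-Po\'enaru theorem]{A short proof of the equivariant Laudenbach-Po\'enaru theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Scott proved that a finite group action on $\#^k(S^1\times S^2)$ extends to a linearly parted action on $\natural^k(S^1\times B^3)$, uniquely up to equivariant diffeomorphism rel-boundary. We give a simpler proof. If the $3$--handles of two extensions are attached along disjoint spheres, we attach both sets of handles at once, and the result is diffeomorphic to each extension. Sard's theorem and an innermost disk argument reduce the general case to this one.
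\end{abstract}

\maketitle

\section{Introduction}

Laudenbach and Po\'enaru showed that there is only one way to fill $\#^k(S^1\times S^2)$ with a $4$--dimensional $1$--handlebody~\cite{LP}. Meier and Scott extended this to smooth, orientation-preserving actions of finite groups~\cite[Theorem~4.1]{MS}. Their fillings are \emph{linearly parted}, which means that they are built from $0$--handles and $1$--handles whose stabilizers act linearly; see Definition~\ref{def:parted}. This paper gives a short proof of their theorem.

\begin{mainthm}[Meier--Scott]
Suppose a finite group $G$ acts smoothly on $Y=\#^k(S^1\times S^2)$, preserving orientation.
\begin{enumerate}
\item The action extends to a linearly parted action on a $4$--dimensional $1$--handlebody bounded by $Y$.
\item For any two such extensions $X$ and $X'$, the identity of $Y$ extends to a $G$--equivariant diffeomorphism $X\to X'$.
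\end{enumerate}
\end{mainthm}

As in~\cite{MS}, we quote three results of $3$--dimensional equivariant topology: the Equivariant Sphere Theorem, the linearity of actions on spheres, and the equivariant form of Cerf's theorem. The first two give part~(1) at once. The only uniqueness statement we take from them concerns linear $4$--balls, and is a special case of part~(2).

To our knowledge, the argument of~\cite{MS} is the only earlier proof of part~(2). It constructs new systems of $3$--balls inside $X$ and $X'$ with a common boundary, shows that they cut out linear pieces, and then matches the two decompositions handle by handle. We work from the outside instead. Regard $X$ and $X'$ as $Y\times[0,1]$ with $3$--handles and $4$--handles attached. If the two families of attaching spheres are disjoint, attach \emph{both} families of $3$--handles and cap off. The result differs from $X$ only in that each $4$--handle has become a tree of linear balls, and such a tree is again a linear ball. So the result is $X$, and by symmetry it is also $X'$.

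This removes the tube-and-cap construction and the analysis of its complementary pieces \cite[Lemma~4.7]{MS}. No $3$--handle is ever compared with another, so we also do not invoke the equivariant Munkres theorem used in~\cite[Lemma~4.3]{MS}. We obtain transversality by choosing a regular value of one invariant function, in place of the study of the singular set in~\cite[Lemma~4.5]{MS}. Finally, we need neither the theory of equivariant cones in~\cite[Section~2.1]{MS} nor the Palais--Schwarz lifting theorems.

The other ideas are not new. The existence argument, the doubling of parting balls, and equivariant surgery along innermost disks are taken from~\cite{MS}. Lemma~\ref{lem:tree} is their Corollary~3.8, which we reprove directly; Dinkelbach and Leeb prune trees in the same way in dimension three~\cite[Section~2.3]{DL}. Surgery paths between sphere-systems are a standard tool~\cite{Hat}. Hensel and Schultens carry a property along such a path~\cite{HS}, and their work underlies Moussard's proof of the case $G=1$ by Heegaard splittings~\cite{Mou}. Boyd, Bregman, and Steinebrunner compare sphere-systems by inclusion in their study of diffeomorphism groups~\cite{BBS}. Meier and Scott go on to adapt their theorem to handlebodies containing disk-tangles~\cite[Section~5]{MS}; we do not treat that adaptation.

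\subsection*{Organization}
Section~\ref{sec:background} states the results we quote. Section~\ref{sec:handlebodies} proves two elementary facts about linearly parted actions. Section~\ref{sec:ELP} proves Theorem~\ref{thm:main}.

\section{Background on finite group actions}
\label{sec:background}

Manifolds are compact and smooth, $G$ is a finite group, and actions are smooth. Actions on closed $3$--manifolds and on $4$--manifolds preserve an orientation. We write $\nu(N)$ for an open invariant tubular neighborhood of $N$. An invariant hypersurface is \emph{co-oriented} if it has a normal orientation preserved by $G$.

Invariant collars and tubular neighborhoods exist and are unique up to equivariant isotopy, and equivariant isotopies extend to ambient ones~\cite[Chapter~VI, Sections~2 and~3]{Bre}. We therefore glue, insert collars, and round corners equivariantly without comment. In particular, attaching a collar $A\times[0,1]$ to $X$ along an invariant codimension--$0$ submanifold $A\subseteq\partial X$ does not change the $G$--diffeomorphism type of $X$.

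\subsection{Linear actions}

An action on a ball or sphere is \emph{linear} if it is smoothly conjugate to an orthogonal action. A disjoint union of balls or spheres with a $G$--action is \emph{linear} if the stabilizer of each component acts linearly on it. The next theorem follows from uniformization for $S^2$, and is \cite[Theorem~E]{DL} for $S^3$.

\begin{theorem}[Linearization]
\label{thm:linear}
Smooth actions of finite groups on $S^2$ and $S^3$ are linear.
\end{theorem}

We also need two rigidity statements, the second of which generalizes Cerf's theorem~\cite{Cer}.

\begin{theorem}
\label{thm:rigid}
\leavevmode
\begin{enumerate}
\item \textup{(de Rham~\cite{dR})} Two finite-order rotations of a sphere that are conjugate by a diffeomorphism are conjugate by an orthogonal map.
\item \textup{(Mecchia--Seppi~\cite{MecSep})} For a finite group $K<SO(4)$, every diffeomorphism of the orbifold $S^3/K$ is isotopic to an isometry.
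\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:cerf}
If $Z$ and $Z'$ are linear unions of $4$--balls, every $G$--diffeomorphism $f\colon\partial Z\to\partial Z'$ extends to a $G$--diffeomorphism $Z\to Z'$.
\end{corollary}

\begin{proof}
It suffices to extend over one ball in each orbit, equivariantly for its stabilizer $K$. So let $Z$ and $Z'$ be the unit balls of orthogonal representations of $K$. By (1) these have the same character, so we may assume $Z=Z'$ and replace $K$ by its image in $SO(4)$. Lift the isotopy in (2) to an isotopy $f_t$ of $S^3$, constant near $t=0$ and $t=1$, with $f_0\in O(4)$ and $f_1=f$. Each $f_t$ normalizes the finite group $K$ and $f_1$ centralizes it, so by continuity each $f_t$ centralizes it. The extension is $tx\mapsto tf_t(x)$ for $x\in S^3$.
\end{proof}

\subsection{Sphere-systems}

Let $Y=\#^k(S^1\times S^2)$ with $k\geq0$. A disjoint union $\Ss\subset Y$ of $2$--spheres is a \emph{sphere-system} if capping off $Y\setminus\nu(\Ss)$ with $3$--balls gives a union of $3$--spheres. We use the theorem of Meeks, Simon, and Yau~\cite{MY,MSY} in the following form; see \cite[Theorem~4.1]{Dun}.

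\begin{theorem}[Equivariant Sphere Theorem]
\label{thm:sphere}
Every $G$--action on $Y$ leaves some sphere-system invariant.
\end{theorem}

Sphere-systems are recognized by a standard homological test.

\begin{lemma}
\label{lem:span}
A disjoint union $\Ss\subset Y$ of $2$--spheres is a sphere-system if and only if its components span $H_2(Y;\Z_2)$.
\end{lemma}

\begin{proof}
Let $E=Y\setminus\nu(\Ss)$ and use $\Z_2$ coefficients. Since $H_1(\Ss)=0$, the cokernel of $H_2(\Ss)\to H_2(Y)$ is $H_2(Y,\Ss)\cong H_2(E,\partial E)\cong H^1(E)$. Each capped-off component of $E$ is a connected summand of $Y$, so it is some $\#^j(S^1\times S^2)$ by uniqueness of prime decompositions~\cite{Mil}. Thus $H^1(E)=0$ exactly when every $j$ is zero.
\end{proof}

\section{Equivariant $1$--handlebodies}
\label{sec:handlebodies}

We recall \cite[Definition~3.1]{MS}, allowing the handlebody to be disconnected.

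\begin{definition}
\label{def:parted}
Let $G$ act on a disjoint union $X$ of $4$--dimensional $1$--handlebodies. Let $\Bb\subset X$ be an invariant, linear union of disjoint, neatly embedded $3$--balls. Then $X$ is \emph{linearly parted} by the \emph{ball-system} $\Bb$ if $Z=X\setminus\nu(\Bb)$ is a linear union of $4$--balls.
\end{definition}

The closure $H$ of $\nu(\Bb)$ is a union of \emph{linear handles}: copies of $D^3\times[-1,1]$, permuted by $G$, whose stabilizers act orthogonally on each factor. They are attached to $Z$ as $1$--handles along their \emph{feet} $D^3\times\{\pm1\}$. Adding a collar to $M=\partial X$ and turning the decomposition upside down gives
\begin{equation}
\label{eq:dual}
X=(M\times[0,1])\cup H\cup Z,\qquad \partial X=M\times\{0\}.
\end{equation}
Now $H$ consists of $3$--handles attached along $\partial\Bb\times\{1\}$, and $Z$ consists of $4$--handles. Conversely, a $G$--manifold built as in~\eqref{eq:dual} from linear $3$--handles and a linear union of $4$--balls is, apart from the collar, $Z$ with linear $1$--handles attached. It is therefore linearly parted by the balls $D^3\times\{0\}$, extended through the collar.

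\begin{lemma}
\label{lem:sard}
Let $X$ be linearly parted, and let $F\subset\partial X$ be a closed surface, possibly empty. Then $X$ is linearly parted by a co-oriented ball-system whose boundary is transverse to $F$.
\end{lemma}

\begin{proof}
Let $t$ be the interval coordinate on each handle of $H$. The function $|t|$ is $G$--invariant. By Sard's theorem, its restriction to $F\cap\{0<|t|<1\}$ has a regular value $r\in(0,1)$. The level set $\{|t|=r\}$ is a linear union of $3$--balls, co-oriented by increasing $|t|$, and its boundary is transverse to $F$. It cuts $X$ into the slabs $D^3\times[-r,r]$ and a copy of $Z$ with collars attached along the feet. All of these pieces are linear $4$--balls.
\end{proof}

\subsection{Linearly parted actions on $B^4$}

\begin{lemma}
\label{lem:tree}
If $X$ is linearly parted and $\partial X$ is a union of $3$--spheres, then $X$ is a linear union of $4$--balls.
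\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sard} we may take the ball-system to be co-oriented, so that no element of $G$ exchanges the feet of a $1$--handle. The $0$--handles and $1$--handles are the vertices and edges of a graph. This graph is a forest, since a cycle would give $\partial X$ an $S^1\times S^2$ summand. We induct on the number of edges. If there are none, there is nothing to prove.

Let $Z_0$ be a $0$--handle of valence one, let $K$ be its stabilizer, and let $h=D^3\times[-1,1]$ be the $1$--handle attached to it, say by $\varphi\colon D^3\times\{1\}\to\partial Z_0$. Then $K$ preserves $h$, and any element preserving $h$ preserves both feet and so lies in $K$. Hence $K$ acts trivially on $[-1,1]$, and distinct translates of $h\cup Z_0$ are disjoint.

Identify $Z_0$ with the unit ball of an orthogonal representation of $K$. The point $p=\varphi(0,1)$ is fixed by $K$. Both $\varphi$ and the hemisphere centered at $p$ are closed invariant tubular neighborhoods of $p$ in $\partial Z_0$. By uniqueness of such neighborhoods, after an equivariant isotopy of $Z_0$ we have $\varphi(x,1)=\exp_p(\frac\pi2Ax)$ for an equivariant linear isometry $A\colon\R^3\to T_p\partial Z_0$. Then $h\cup Z_0$ is a cylinder capped by a half-ball,
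\[
\bigl\{(x,t)\in D^3\times\R \;:\; -1\leq t\leq 1+\sqrt{1-|x|^2}\,\bigr\},
\]
with $K$ acting orthogonally on $x$ and trivially on $t$. This is a collar on the other foot $D^3\times\{-1\}$, with its top corner rounded. Deleting the orbit of $h\cup Z_0$ therefore preserves the $G$--diffeomorphism type of $X$, and it lowers the number of edges.
\end{proof}

\section{Equivariant Laudenbach-Po\'enaru}
\label{sec:ELP}

We first deduce the theorem from three lemmata, and then prove them.

\begin{theorem}[Meier--Scott]
\label{thm:main}
Suppose a finite group $G$ acts smoothly on $Y=\#^k(S^1\times S^2)$, preserving orientation.
\begin{enumerate}
\item The action extends to a linearly parted action on a $4$--dimensional $1$--handlebody bounded by $Y$.
\item For any two such extensions $X$ and $X'$, the identity of $Y$ extends to a $G$--equivariant diffeomorphism $X\to X'$.
\end{enumerate}
\end{theorem}

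Call an extension as in (1) a \emph{filling}, and write $X\cong_Y X'$ for the conclusion of (2). A filling \emph{carries} $\Ss$ if it is linearly parted by a ball-system with boundary $\Ss$. Such an $\Ss$ is an invariant sphere-system, because $Y\setminus\nu(\Ss)$ is $\partial Z$ with the feet removed.

\begin{proof}
By Theorem~\ref{thm:sphere} there is an invariant sphere-system, and by Lemma~\ref{lem:fill} some filling carries it. This proves (1).

For (2), let $X'$ carry $\Ss'$. By Lemma~\ref{lem:sard}, $X$ carries a co-oriented sphere-system $\Ss$ transverse to $\Ss'$. We induct on the number of circles in $\Ss\cap\Ss'$. If there are none, then $X\cong_Y X'$ by Lemma~\ref{lem:disjoint}. Otherwise, Lemma~\ref{lem:compress} gives a co-oriented invariant sphere-system $\Ss_1$ that misses $\Ss$ and meets $\Ss'$ transversely in fewer circles. By Lemma~\ref{lem:fill}, some filling $X_1$ carries $\Ss_1$. Then $X\cong_Y X_1$ by Lemma~\ref{lem:disjoint}, and $X_1\cong_Y X'$ by induction.
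\end{proof}

\begin{lemma}
\label{lem:fill}
Let $\Ss$ be an invariant sphere-system. Linear $3$--handles can be attached equivariantly to $Y\times[0,1]$ along $\Ss\times\{1\}$. However this is done, a linear union of $4$--balls can be added to give a filling that carries $\Ss$.
\end{lemma}

\begin{proof}
Choose one sphere in each orbit. By Theorem~\ref{thm:linear}, it has a neighborhood $S^2\times[-1,1]$ on which its stabilizer acts orthogonally in each factor. Attach $D^3\times[-1,1]$ along this neighborhood, and translate by $G$.

For any choice of handles and attaching maps, the new upper boundary is a union of $3$--spheres, since $\Ss$ is a sphere-system. By Theorem~\ref{thm:linear} it bounds a linear union of $4$--balls. Gluing these in gives a manifold of the form~\eqref{eq:dual} with $M=Y$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{lem:disjoint}
If fillings $X$ and $X'$ carry disjoint sphere-systems $\Ss$ and $\Ss'$, then $X\cong_Y X'$.
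\end{lemma}

\begin{proof}
Write $X=(Y\times[0,1])\cup H\cup Z$ and $X'=(Y\times[0,1])\cup H'\cup Z'$ as in~\eqref{eq:dual}, with $H$ and $H'$ so thin that their attaching regions are disjoint. By Lemma~\ref{lem:span}, $\Ss\cup\Ss'$ is a sphere-system. So Lemma~\ref{lem:fill} gives a filling
\[
X''=(Y\times[0,1])\cup H\cup H'\cup Z''
\]
in which $H$ and $H'$ keep their given attaching maps.

Let $N=(Y\times[0,1])\cup H$. Its upper boundary $M=\partial Z$ is a union of $3$--spheres, and it contains the attaching region of $H'$. After inserting a collar of $M$ in $X''$, we have
\[
X=N\cup_M Z,\qquad X''=N\cup_M V,\qquad\text{where } V=(M\times[0,1])\cup H'\cup Z''.
\]
Since $V$ has the form~\eqref{eq:dual}, it is linearly parted with boundary $M$. By Lemma~\ref{lem:tree}, it is a linear union of $4$--balls. By Corollary~\ref{cor:cerf}, the identity of $M$ extends to a $G$--diffeomorphism $Z\to V$. Together with the identity of $N$, this gives $X\cong_Y X''$. Exchanging the roles of $H$ and $H'$ gives $X'\cong_Y X''$.
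\end{proof}

\begin{lemma}
\label{lem:compress}
Let $\Ss$ and $\Ss'$ be invariant sphere-systems that meet transversely in $n>0$ circles, with $\Ss$ co-oriented. There is a co-oriented invariant sphere-system $\Ss_1$ that misses $\Ss$ and meets $\Ss'$ transversely in fewer than $n$ circles.
\end{lemma}

\begin{proof}
Choose an innermost disk $D\subset\Ss'$, so that $D\cap\Ss=\partial D$. Reversing the co-orientation if necessary, assume that $D$ leaves $\Ss$ on the positive side. Then so do all its translates. Each translate is the closure of a component of $\Ss'\setminus\Ss$. Two distinct translates could therefore meet only along a common boundary circle, and then they would leave $\Ss$ on opposite sides. Hence $\Dd=G\cdot D$ is a disjoint union of disks.

Average a vector field that is positively transverse to $\Ss$ and tangent to $\Ss'$. Its flow gives an invariant collar $C=\Ss\times[0,\epsilon]$ on the positive side of $\Ss=\Ss\times\{0\}$, with $C\cap\Ss'=(\Ss\cap\Ss')\times[0,\epsilon]$. Thicken the disks $\overline{\Dd\setminus C}$ to an invariant family of $2$--handles attached to $\Ss\times\{\epsilon\}$, so thin that they meet $\Ss'$ only in these disks. Let $R\subset Y$ be the union of $C$ and these $2$--handles, and put $\Ss_1=\partial R\setminus\Ss$.

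The surface $\Ss_1$ is invariant, misses $\Ss$, and is co-oriented by the outward normal of $R$. It consists of spheres, since it is obtained by compressing the spheres $\Ss\times\{\epsilon\}$. It meets $\Ss'$ transversely in $((\Ss\cap\Ss')\setminus\partial\Dd)\times\{\epsilon\}$, which has fewer than $n$ circles. Finally, each component of $R$ has exactly one sphere of $\Ss$ in its boundary, so each sphere of $\Ss$ is homologous mod $2$ to a sum of spheres of $\Ss_1$. By Lemma~\ref{lem:span}, $\Ss_1$ is a sphere-system.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The extension of sphere-systems to ball-systems, which is a step in the proof in~\cite{MS}, now comes out as a consequence, and it needs no disjointness hypothesis.

\begin{corollary}
A filling $X$ carries every invariant sphere-system of $Y$, and every $G$--diffeomorphism $f$ of $Y$ extends to a $G$--diffeomorphism of $X$.
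\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main}(2) to $X$ and the filling given by Lemma~\ref{lem:fill}. For the second, apply it to $X$ and a copy of $X$ whose boundary is identified with $Y$ by $f$.
\end{proof}

\begin{remark}
The induction passes through a chain of sphere-systems, each disjoint from the next. Lemma~4.6 in the arXiv version of~\cite{MS} asserts more, namely that a single sphere-system misses both $\Ss$ and $\Ss'$. A chain suffices for the argument there too, but the stronger assertion can fail even for $G=1$. Let $k=2$, and let $\Ss$ consist of two spheres with connected complement and classes $a,b\in H_2(Y;\Z)$. A sphere missing $\Ss$ lies in a four-times punctured $S^3$, so its class is $ma+nb$ with $|m|,|n|\leq1$. Slide the second sphere three times over the first to get a system $\Ss'$ with classes $a$ and $b+3a$. A sphere that also misses $\Ss'$ has $|m-3n|\leq1$, which forces $n=0$. Such spheres cannot span $H_2(Y;\Z_2)$.
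\end{remark}

\end{document}
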